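\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conj}{Conjecture}

\title{\bf\Large On the sum of the two largest signless Laplacian eigenvalues:
a short proof of the extremal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_2(G)$ denote the sum of the two largest signless Laplacian eigenvalues of a
graph $G$, and put $f(G)=e(G)+3-S_2(G)$. Zhou, He and Shan showed, by a
computer-assisted case analysis, that the star with one extra edge is the only
minimizer of $f$ among graphs of order $n$. We give a short, self-contained proof
for every $n\geq4$ that needs no computer. It is an induction on $n$, based on an
inequality for the deletion of a pendant vertex.
\end{abstract}

\section{Introduction}

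All graphs are finite and simple, and they need not be connected. A graph $G$ has
$n$ vertices and $e(G)$ edges, and we often write $m$ for $e(G)$. If $A(G)$ is its
adjacency matrix and $D(G)$ its diagonal degree matrix, then $L(G)=D(G)-A(G)$ is its
Laplacian and $Q(G)=D(G)+A(G)$ is its signless Laplacian. We list their eigenvalues
as $\mu_1\geq\cdots\geq\mu_n$ and $q_1\geq\cdots\geq q_n$, respectively.

The subject starts from a conjecture of Brouwer.

\begin{conj}[\cite{BH}]\label{c1}
Every graph satisfies $\mu_1+\cdots+\mu_k\leq e(G)+\binom{k+1}{2}$ for
$1\leq k\leq n$.
\end{conj}

Haemers, Mohammadian and Tayfeh-Rezaie \cite{HMT} settled the case $k=2$, and
Kothari and Tudose \cite{KT} recently gave a proof for all $k$. Ashraf, Omidi and
Tayfeh-Rezaie formulated the analogue for $S_k(G)=q_1+\cdots+q_k$.

\begin{conj}[\cite{AOT}]\label{c2}
Every graph satisfies $S_k(G)\leq e(G)+\binom{k+1}{2}$ for $1\leq k\leq n$.
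\end{conj}

Yuan and Zhang \cite{YZ} have now proved Conjecture \ref{c2}, with strict inequality
for $k\geq2$. For $k=2$ their theorem says that
\[
f(G)=e(G)+3-S_2(G)
\]
is positive, but it does not locate the minimum of $f$. Let $K^+_{1,n-1}$ be the star
$K_{1,n-1}$ with two of its leaves joined. Oliveira, de Lima, Rama and Carvalho
\cite{OLRC} conjectured that this graph is the minimizer for $n\geq9$. Zhou, He and
Shan \cite{ZHS} confirmed the conjecture, with a correction in \cite{DZSH}.

\begin{theorem}[\cite{ZHS,DZSH}]\label{main}
If $G$ is a graph of order $n\geq4$, then $f(G)\geq f(K^+_{1,n-1})$, and equality
holds exactly when $G\cong K^+_{1,n-1}$.
\end{theorem}

The condition $n\geq4$ is not written in \cite{ZHS}, but uniqueness requires it. For
$n=3$ the minimum of $f$ is $1$, attained by both $K^+_{1,2}=K_3$ and $P_3$.

The proof in \cite{ZHS,DZSH}, which is the only one we know of, relies on a computer
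search for $n\leq10$. For larger $n$ it sorts the graphs with matching number at most
three into more than forty families, several of which are handled by computer
algebra.

We give a proof that avoids both the computer and this classification. Its main tool,
Lemma \ref{pendant}, shows that deleting a pendant vertex does not increase $f$
unless the graph is very special. The only substantial exceptional family is covered
by an exact formula for $f$, and graphs of minimum degree at least two are covered by
degree estimates. The idea of removing an edge that lowers the eigenvalue sum by at
most one goes back to \cite{HMT} and is also used in \cite{ZHS}. Our criterion for
finding such an edge is different from theirs.

Section 2 contains some elementary bounds and the deletion lemma.
Theorem \ref{main} is proved in Section 3.

\section{Preliminaries}

We write $d(v)$ and $N(v)$ for the degree and the neighborhood of a vertex $v$. Let
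$R$ be the vertex--edge incidence matrix of $G$. Then $Q=Q(G)=RR^T$ has the same
nonzero eigenvalues as $M=R^TR$. The matrix $M-I$ is indexed by the edges, and its
entry is $1$ if the two edges meet or coincide and $0$ otherwise. For a vertex $u$,
let $Q_u$ be $Q$ with row and column $u$ deleted, and let $\kappa_u$ be the largest
eigenvalue of $Q_u$.

We use the Perron--Frobenius theorem, interlacing and equitable partitions as in
\cite{BH}. We also use Ky Fan's principle \cite{Fan}: if $X$ is real symmetric and
$y,z$ are orthonormal, then $y^TXy+z^TXz$ is at most the sum of the two largest
eigenvalues of $X$.

Apart from the constant $\frac23$, the bounds in the first lemma are standard.

\begin{lemma}\label{basic}
Let $G$ have $n\geq2$ vertices and $m$ edges.
\begin{itemize}
\item[(1)] $q_2\leq n-2$.
\item[(2)] If $G$ has no isolated vertex, then
$q_1\leq\max_v\bigl\{d(v)+\frac1{d(v)}\sum_{w\in N(v)}d(w)\bigr\}$.
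\item[(3)] $q_2(G)\leq\kappa_u\leq q_1(G-u)+1$ for every vertex $u$.
\item[(4)] $q_1\leq m+1$. If $G$ has two disjoint edges, then $q_1<m+\frac23$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), note that $Q(K_n)-Q$ is positive semidefinite and $q_2(K_n)=n-2$. The bound
in (2) is the largest row sum of $D^{-1}QD$. Part (3) follows from interlacing and
the fact that $Q_u-Q(G-u)$ is a diagonal $(0,1)$-matrix.

For (4) we may assume $m\geq1$. Then $\rho=q_1-1$ is the spectral radius of the
$(0,1)$-matrix $M-I$, so $\rho\leq m$. Suppose that two edges are disjoint, and let
$k$ be the number of edges that meet every edge. These $k$ edges join the two
disjoint edges and meet one another, so $k\leq\min\{2,m-2\}$. Take a nonnegative
eigenvector for $\rho$ with largest entry $1$, and let $s$ be the sum of its entries.
The eigenvalue equation at the largest entry gives $\rho\leq s$, and the sum of all
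the equations gives $\rho s\leq(m-1)s+k$. Hence $\rho\leq m-1+k/\rho$. If
$\rho\geq m-\frac13$, then $k\geq\frac23(m-\frac13)>\min\{2,m-2\}$, which is
impossible.
\end{proof}

The induction is driven by the following inequality.

\begin{lemma}\label{pendant}
Let $G$ be a connected graph of order $n\geq4$, and let $v$ be a pendant vertex with
neighbor $u$. Then
\[
f(G)\geq\min\{f(G-v),\ e(G-u)+2-\kappa_u\}.
\]
\end{lemma}

\begin{proof}
Assume that $f(G)<e(G-u)+2-\kappa_u$, that is, $S_2(G)>d(u)+1+\kappa_u$. It suffices
to show that $S_2(G-v)>S_2(G)-1$. Since $G$ is connected and contains $P_3$, we have
$1\leq q_2\leq\kappa_u<q_1$. Fix a number $x$ with
\[
\kappa_u<x<\min\{q_1,\ S_2(G)-d(u)-1\}.
\]
Let $\phi_1,\ldots,\phi_n$ be orthonormal eigenvectors of $Q$ for $q_1,\ldots,q_n$.
The eigenvalue equation at $v$ is $\phi_i(u)=(q_i-1)\phi_i(v)$. Put
\[
\pi_i=q_i\phi_i(u)\phi_i(v)=q_i(q_i-1)\phi_i(v)^2 .
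\]
Then $\sum_i\pi_i=Q_{uv}=1$ and $\sum_iq_i\pi_i=(Q^2)_{uv}=d(u)+1$.

We first prove that $\pi_1+\pi_2<1$. Let $\Gamma=(xI-Q)^{-1}$. The $(v,u)$ entry of
$(xI-Q)\Gamma=I$ gives $(x-1)\Gamma_{uv}=\Gamma_{uu}$. Since $x>\kappa_u$ and
$q_2<x<q_1$, it follows that
\[
\sum_i\frac{\pi_i}{x-q_i}=x\,\Gamma_{uv}
=\frac{x}{x-1}\cdot\frac{\det(xI-Q_u)}{\det(xI-Q)}<0 .
\]
Consider the function
\[
g(s)=\frac{(q_1-s)(q_2-s)}{x-s}=S_2(G)-x-s-\frac{(q_1-x)(x-q_2)}{x-s}.
\]
The second expression and the three sums above give
\[
\sum_i\pi_i\,g(q_i)>S_2(G)-x-d(u)-1>0 .
\]
The second expression also shows that $g$ decreases on $(-\infty,x)$. As
$(q_i-1)\pi_i\geq0$, we get $\pi_ig(q_i)\leq\pi_ig(1)$ for $i\geq3$. Since
$g(q_1)=g(q_2)=0$, this yields $g(1)\sum_{i\geq3}\pi_i>0$. But $g(1)\geq0$, so
$\pi_1+\pi_2<1$.

Now we pass to $M$. For $i=1,2$, the vectors $\psi_i=R^T\phi_i/\sqrt{q_i}$ are
orthonormal eigenvectors of $M$. Their entries at the edge $uv$ are
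$\sqrt{q_i}\,\phi_i(v)$, so $(q_i-1)\psi_i(uv)^2=\pi_i$. Let $z$ be the standard
basis vector of the edge $uv$, and let $y$ be its component orthogonal to $\psi_1$
and $\psi_2$. As $z^T(M-I)z=1$, we have
\[
y^T(M-I)y=1-\pi_1-\pi_2>0 .
\]
Thus $U=\operatorname{span}\{\psi_1,\psi_2,y\}$ has dimension three, and the
compression of $M$ to $U$ has trace greater than $S_2(G)+1$.

Compute the same trace in an orthonormal basis of $U$ that contains $z$. The vector
$z$ contributes $2$. The other two vectors vanish at $uv$, and deleting row and
column $uv$ from $M$ leaves the corresponding matrix of $G-v$. By Ky Fan's principle
they contribute at most $S_2(G-v)$. Hence $S_2(G)+1<2+S_2(G-v)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Write $\theta_n=f(K^+_{1,n-1})$. We begin by estimating this number. The cubic below
appears in \cite{OLRC}, and the monotonicity was observed in \cite{ZDH}.

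\begin{lemma}\label{theta}
We have $\frac12>\theta_4>\theta_5>\cdots>0$, and $\theta_n<\frac{8}{5n}<\frac13$ for
$n\geq5$.
\end{lemma}

\begin{proof}
Partition the vertices of $K^+_{1,n-1}$ by degree. The quotient matrix of $Q$ is
\[
\begin{pmatrix}3&1&0\\2&n-1&n-3\\0&1&1\end{pmatrix},
\]
with characteristic polynomial $p_n(x)=x(3-x)(n-x)-4$, and the other eigenvalues of
$Q$ equal $1$. Since $p_n(0)=p_n(3)=-4$ and $p_n(1)>0$, one root lies in $(0,1)$ and
the other two are $q_1$ and $q_2$. The roots sum to $n+3=m+3$, so the root in $(0,1)$
is $\theta_n$. The claims now follow because $p_4(\frac12)>0$, because $p_{n+1}>p_n$
on $(0,1)$, and because for $n\geq5$
\[
p_n\Bigl(\frac8{5n}\Bigr)=\frac85\Bigl(3-\frac8{5n}\Bigr)\Bigl(1-\frac8{5n^2}\Bigr)-4
\geq1.6\cdot2.68\cdot0.936-4>0 .\qedhere
\]
\end{proof}

Next we treat the graphs in which one edge meets all the others. They include the
family $G_1$ of \cite{ZHS,DZSH}, which is handled there with additive compound
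matrices.

\begin{lemma}\label{edge}
Let $G\not\cong K^+_{1,n-1}$ be a connected graph with $n\geq5$ and $q_2>2$. If some
edge $uw$ meets every edge of $G$, then $f(G)>\frac8{5n}$.
\end{lemma}

\begin{proof}
Suppose that $u$ and $w$ have $a$ and $b$ pendant neighbors outside $\{u,w\}$,
respectively, and $t$ common neighbors. Put $\alpha=a+t+2$ and $\beta=b+t+2$. Then
\[
n=a+b+t+2,\qquad \alpha+\beta=m+3=n+t+2,\qquad \alpha\beta=n(t+2)+ab .
\]
Let $\phi$ be an eigenvector of $Q$ with eigenvalue $\lambda>2$. Its entries outside
$\{u,w\}$ are $\frac{\phi(u)}{\lambda-1}$, $\frac{\phi(w)}{\lambda-1}$ and
$\frac{\phi(u)+\phi(w)}{\lambda-2}$, so $\phi(u)$ and $\phi(w)$ are not both zero.
The equations at $u$ and $w$ become $X\phi(u)=Y\phi(w)=Z(\phi(u)+\phi(w))$, where
\[
X=\lambda-t-\frac{a\lambda}{\lambda-1},\qquad
Y=\lambda-t-\frac{b\lambda}{\lambda-1},\qquad
Z=1+\frac{t}{\lambda-2}.
\]
Hence $XY-Z(X+Y)=0$. Multiplying by $(\lambda-2)/\lambda$ and collecting the terms in
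$a+b$ and $ab$, we obtain
\[
(\lambda-t-2)^2-\frac{4t}{\lambda}-(a+b)(\lambda-t-2)
+ab\Bigl(1-\frac1{(\lambda-1)^2}\Bigr)=0,
\]
that is,
\begin{equation}\label{secular}
(\lambda-\alpha)(\lambda-\beta)=\frac{4t}{\lambda}+\frac{ab}{(\lambda-1)^2}.
\end{equation}
Both $q_1$ and $q_2$ satisfy \eqref{secular}, and they are distinct because $G$ is
connected. Subtracting the two equations and dividing by $q_2-q_1$ gives the exact
formula
\begin{equation}\label{exact}
f(G)=\frac{4t}{q_1q_2}
+\frac{ab}{(q_1-1)(q_2-1)}\Bigl(\frac1{q_1-1}+\frac1{q_2-1}\Bigr).
\end{equation}
In particular $f=f(G)\geq0$, so the last bracket is at least
$4/(q_1+q_2-2)\geq4/(n+t)$. Moreover, for $j=0,1$, equation \eqref{secular} shows
that
\[
(\alpha-j)(\beta-j)-(q_1-j)(q_2-j)=(q_1-\alpha)(q_1-\beta)+(q_1-j)f\geq0 .
\]
Therefore \eqref{exact} implies
\begin{equation}\label{lower}
f\geq\frac{4t}{\alpha\beta}+\frac4{n+t}\cdot\frac{ab}{(\alpha-1)(\beta-1)}.
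\end{equation}

\textbf{Case 1:} $t\geq2$.
Since $4t\geq2(t+2)$ and $t<n$, inequality \eqref{lower} gives
\[
f\geq\frac{2(t+2)+2ab/n}{\alpha\beta}=\frac2n .
\]

\textbf{Case 2:} $t=1$.
Here $a,b\geq1$ because $G\not\cong K^+_{1,n-1}$, so $ab\geq n-4$. The right side of
\eqref{lower} is $\frac4{3n+ab}+\frac4{n+1}\cdot\frac{ab}{2n-2+ab}$. Its derivative
with respect to $ab$ is positive, since $n+1\leq2n-2<3n$. Thus
\[
nf\geq\frac n{n-1}+\frac43\cdot\frac n{n+1}\cdot\frac{n-4}{n-2}.
\]
This bound equals $\frac54+\frac{10}{27}$ for $n=5$ and $\frac65+\frac47$ for $n=6$,
and it exceeds $1+\frac7{10}$ for $n\geq7$. All three numbers exceed $\frac85$.

\textbf{Case 3:} $t=0$.
Now \eqref{secular} reduces to $(\lambda-1)^2(n-\lambda)=ab\lambda$. The roots of
this cubic sum to $n+2=m+3$, so its third root is $f$. If $f<\frac2n$, then
\[
\frac{(n-2)^2(n-1)}{n^2}<(1-f)^2(n-f)=abf\leq\frac{(n-2)^2}{4}\cdot\frac2n ,
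\]
which forces $n<2$. Hence $f\geq\frac2n$.
\end{proof}

When the minimum degree is at least two, estimates in terms of the degrees are enough.

\begin{lemma}\label{mindeg}
If $G$ has order $n\geq5$ and minimum degree at least $2$, then $f(G)>\frac8{5n}$.
\end{lemma}

\begin{proof}
\textbf{Case 1:} $m\geq2n-3$.
Put $c=m-n+1\geq n-2$. If a vertex has degree $d$, the degrees of its neighbors sum
to at most $2m-d-2(n-1-d)=2c+d$. By Lemma \ref{basic}(2) and convexity,
\[
q_1\leq\max_{2\leq d\leq n-1}\Bigl(d+1+\frac{2c}d\Bigr)
=\max\Bigl\{c+3,\ n+\frac{2c}{n-1}\Bigr\}.
\]
(The second term is the known bound $\frac{2m}{n-1}+n-2$; see \cite{FY}.) Together
with $q_2\leq n-2$, this gives
\[
f(G)\geq c+4-q_1\geq\min\Bigl\{1,\ \frac{n-3}{n-1}\,c-n+4\Bigr\}\geq\frac2{n-1}.
\]

\textbf{Case 2:} $m\leq2n-4$.
We show that $f(G)\geq\frac13$. First let $n=5$, so that $f(G)\geq m-q_1$ by
Lemma \ref{basic}(1). If $m=5$, then $G=C_5$ and $q_1=4$. If $m=6$, then either the
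degrees are $3,3,2,2,2$ and $q_1\leq\frac{16}3$ by Lemma \ref{basic}(2), or $G$
consists of two triangles with a common vertex and
$q_1=\frac{7+\sqrt{17}}2<\frac{17}3$. In each case $f(G)\geq\frac13$.

Now let $n\geq6$, and suppose that $f(G)<\frac13$. With $y_i=q_i-\frac43$, this says
that $y_1+y_2>m$. Let $u$ be a vertex of maximum degree, and put
\[
r=\max\{d(u),\ m-n+2\},\qquad s=2(m-n+2)-r .
\]
Then $r+s\leq m$. Also $r\geq s\geq2$, because $2m\geq d(u)+2(n-1)\geq2n$.

We claim that $y_1\geq r$. Certainly $y_1>m/2\geq m-n+2$. If $d(u)>m-n+2$, then $G-u$
has $n-1$ vertices and $h=m-d(u)<n-2$ edges, so it is disconnected. It has no isolated
vertex, so each of its components has at most $h-1$ edges. Parts (3) and (4) of
Lemma \ref{basic} give $q_2\leq h+1$. Hence $y_2<h$ and $y_1>m-h=d(u)$, which proves
the claim. It follows that
\begin{align*}
y_1^2+y_2^2&\geq r^2+s^2+2r(y_1-r)+2s(y_2-s)\\
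&\geq r^2+s^2+2s(y_1+y_2-r-s)>r^2+s^2+4(m-r-s).
\end{align*}
On the other hand, the degrees lie in $[2,r]$ and sum to $r+s+2(n-2)$, so the degree
sequence is majorized by $(r,s,2,\ldots,2)$. Therefore
\begin{align*}
y_1^2+y_2^2&\leq\operatorname{tr}\bigl(Q-\tfrac43I\bigr)^2
=\sum_v\bigl(d(v)-\tfrac43\bigr)^2+2m\\
&\leq\bigl(r-\tfrac43\bigr)^2+\bigl(s-\tfrac43\bigr)^2+\tfrac49(n-2)+2m .
\end{align*}
Comparing the two bounds gives $2m-\frac43(r+s)<\frac49(n+6)$. Since
$r+s=2(m-n+2)$, this means that $m>\frac{10}3n-12$. For $n\geq6$ the right side is at
least $2n-4$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
We use induction on $n$. Let $n=4$. If $G$ has no two disjoint edges, then its edges,
if any, form a star or a triangle, so $q_2\leq1$ and $f(G)\geq1$. The remaining graphs
other than $K^+_{1,3}$ are $2K_2$, $P_4$, $C_4$, $K_4-e$ and $K_4$. They have
$q_2\leq2$ and $q_1=2$, $2+\sqrt2$, $4$, $3+\sqrt5$ and $6$, respectively. Thus
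$f(G)>\frac12>\theta_4$ for each of them.

Let $n\geq5$, and suppose that $f(G)\leq\theta_n$. We must show that
$G\cong K^+_{1,n-1}$. By Lemma \ref{theta} and the induction hypothesis,
\begin{equation}\label{hyp}
f(G)<\frac8{5n}<\frac13,\qquad\text{and}\qquad
f(G)<f(G-v)\ \text{ for every vertex }v .
\end{equation}

Suppose that $G$ is disconnected. If $q_1$ and $q_2$ come from different components,
then $f(G)\geq1$ by Lemma \ref{basic}(4). If they come from one component, then
$f(G-v)\leq f(G)$ for any $v$ outside it. Both conclusions contradict \eqref{hyp}, so
$G$ is connected. It is not a star, since a star has $f=1$. Hence $G$ has two disjoint
edges, and Lemma \ref{basic}(4) gives $q_2=m+3-f(G)-q_1>2$.

By Lemma \ref{mindeg}, $G$ has a pendant vertex. Let $u$ be its neighbor, and put
$h=e(G-u)$. Lemma \ref{pendant} and \eqref{hyp} give
\begin{equation}\label{kappa}
\kappa_u\geq h+2-f(G)>h+\frac53 .
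\end{equation}
By Lemma \ref{basic}(3), $q_1(G-u)>h+\frac23$. So $h\geq1$, and by
Lemma \ref{basic}(4) the edges of $G-u$ form a triangle or a star. The isolated
vertices of $G-u$ are pendant neighbors of $u$, and each contributes a diagonal block
$(1)$ to $Q_u$.

\textbf{Case 1:} the edges of $G-u$ form a triangle.
According as $u$ has one, two or three neighbors on the triangle, $\kappa_u$ equals
$3+\sqrt2$, $3+\sqrt3$ or $5$. The first value violates \eqref{kappa}.

For the second value, \eqref{kappa} gives $f(G)\geq2-\sqrt3>\frac8{30}$, so $n=5$ by
\eqref{hyp}. Then $m=6$, and parts (1) and (2) of Lemma \ref{basic} give $q_2\leq3$
and $q_1\leq\frac{17}3$. Thus $f(G)\geq\frac13$, contrary to \eqref{hyp}.

For the third value, partition the vertices by degree. The quotient matrix of $Q$ is
\[
\begin{pmatrix}5&1&0\\3&n-1&n-4\\0&1&1\end{pmatrix},
\]
with characteristic polynomial $x(5-x)(n-x)-12$, and the other eigenvalues of $Q$ are
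$1$ or $2$. So $q_1$ and $q_2$ are roots of this cubic. The roots sum to $n+5=m+3$, so
the third root is $f=f(G)$. Now $f(5-f)(n-f)=12$ and $f<\frac13$ give
$f>\frac{12}{5n}$, again contrary to \eqref{hyp}.

\textbf{Case 2:} the edges of $G-u$ form a star.
Let $w$ be its center (either end if $h=1$). If $w$ were not adjacent to $u$, then
$Q_u$ would have diagonal entry $h$ at $w$ and diagonal entries at most $2$ at the
leaves of the star. Then $\kappa_u$ would be at most the larger eigenvalue of
$\left(\begin{smallmatrix}h&h\\1&2\end{smallmatrix}\right)$, which is
\[
\tfrac12\bigl(h+2+\sqrt{h^2+4}\,\bigr)<h+\tfrac53 .
\]
This contradicts \eqref{kappa}. Hence $uw$ is an edge, and it meets every edge of $G$.
By Lemma \ref{edge} and \eqref{hyp}, $G\cong K^+_{1,n-1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AOT} F. Ashraf, G.R. Omidi, B. Tayfeh-Rezaie, On the sum of signless
Laplacian eigenvalues of a graph, \emph{Linear Algebra Appl.} \textbf{438} (2013),
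4539--4546.

\bibitem{BH} A.E. Brouwer, W.H. Haemers, \emph{Spectra of Graphs}, Springer, New York,
2012.

\bibitem{DZSH} Z.-B. Du, Z.-M. Zhou, H.-Y. Shan, C.-X. He, Corrigendum to ``On the sum
of the first two largest signless Laplacian eigenvalues of a graph'' [Discrete Math.
347 (2024) 114035].

\bibitem{Fan} K. Fan, On a theorem of Weyl concerning eigenvalues of linear
transformations I, \emph{Proc. Natl. Acad. Sci. USA} \textbf{35} (1949), 652--655.

\bibitem{FY} L. Feng, G. Yu, On three conjectures involving the signless Laplacian
spectral radius of graphs, \emph{Publ. Inst. Math. (Beograd)} \textbf{85} (2009),
35--38.

\bibitem{HMT} W.H. Haemers, A. Mohammadian, B. Tayfeh-Rezaie, On the sum of Laplacian
eigenvalues of graphs, \emph{Linear Algebra Appl.} \textbf{432} (2010), 2214--2221.

\bibitem{KT} P.K. Kothari, S. Tudose, On Brouwer's Laplacian conjecture,
arXiv:2606.12197 (2026).

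\bibitem{OLRC} C.S. Oliveira, L. de Lima, P. Rama, P. Carvalho, Extremal graphs for
the sum of the two largest signless Laplacian eigenvalues, \emph{Electron. J. Linear
Algebra} \textbf{30} (2015), 605--612.

\bibitem{YZ} R. Yuan, X.-D. Zhang, On the Brouwer-type conjecture for signless
Laplacian eigenvalues of graphs, arXiv:2609.31355 (2026).

\bibitem{ZDH} Z.-M. Zhou, Z.-B. Du, C.-X. He, Extremal graphs for the sum of the first
two largest signless Laplacian eigenvalues, arXiv:2504.04389 (2025).

\bibitem{ZHS} Z.-M. Zhou, C.-X. He, H.-Y. Shan, On the sum of the first two largest
signless Laplacian eigenvalues of a graph, \emph{Discrete Math.} \textbf{347} (2024),
114035; arXiv:2310.08880.

\end{thebibliography}
\end{document}
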